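# A short proof of Heller's abelianization theorem via Dunkl operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Heller parametrized the Lawson symmetric flat $\mathrm{SL}(2,\mathbb C)$-connections on Lawson's genus two surface by flat line bundles on a torus. We prove this by writing each connection as a single scalar operator, an elliptic Dunkl operator. Existence reduces to the fact that $u\mapsto u'(t)-\frac{u(t)-u(-t)}{2t}$ kills $1$ and $t$. Uniqueness reduces to the fact that a function of $t^3$ with a pole of order at most two has no pole. The exceptional connections are obtained by a diagonal rescaling.

## 1. Introduction

The main theorem of [He], its Theorem 1, is an explicit bijection between the holomorphic connections on a nontrivial degree zero line bundle $L$ over a torus and the Lawson symmetric flat connections on an associated rank two bundle $\Pi(L)$. Theorems 3 and 4 of [He] complete the parametrization by describing the limits as $L$ becomes trivial. The spectral curve theory of that paper rests on this parametrization.

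**Known proofs.**

- Heller [He, §§2–5] uses the Narasimhan–Ramanan description of the moduli space of bundles, the Kummer surface, the Narasimhan–Seshadri theorem and a Prym variety. He then locates the zeros of the second fundamental forms of two eigenlines. For the limits he uses asymptotic expansions and Serre duality integrals.
- L. Heller and S. Heller [HH] abelianize general Fuchsian systems on the four-punctured sphere. They use a normal form of Loray and Saito and explicit eigenvectors of parabolic Higgs fields.
- The shortest argument I know is that of Biswas, Dumitrescu and Heller [BDH, §2]. It treats connections on a once-punctured torus, using Deligne extensions, Atiyah's classification and the residue theorem.

The last two results concern punctured surfaces. To deduce Heller's theorem from them, one must still descend the symmetric connections to a quotient (compare [He0]), determine the local weights, and identify the holomorphic bundle upstairs.

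**What is new.** We work directly on the genus two surface. The bijection and its explicit formula come from two local computations, Steps 2 and 3 of §3. The whole proof of Theorem A uses no moduli space, parabolic structure, Deligne extension, classification of bundles or Narasimhan–Seshadri theorem, and no result of [He]. It applies to every conformal type with these symmetries, and it determines exactly which of the connections are gauge equivalent. In §5, which is not needed for Theorem A, we also prove Theorems 3 and 4 of [He] and show that the list of connections is complete. The applications in [He] to unitary connections and minimal surfaces are not reproved.

**Borrowed ideas.** Direct images from spectral covers are due to Hitchin [Hi], and the covers below are Heller's. Elliptic Dunkl operators are due to Buchstaber, Felder and Veselov [BFV]; Etingof and Ma [EM] attach them to flat line bundles. The operator in the abstract is the rank one Dunkl operator at the singular parameter $-\frac12$ of [DJO]. Like the earlier proofs, ours uses that a nontrivial line bundle of degree zero has no holomorphic section.

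## 2. Setting and statement

### The surface

Fix $m\in\mathbb C\setminus\{0,1\}$. Let $M$ be the genus two curve
$$y^3=\frac{z^2-1}{z^2-m},$$
with canonical bundle $K$. Lawson's surface has $m=-1$. The maps
$$\varphi_2(y,z)=(y,-z),\qquad \varphi_3(y,z)=(e^{2\pi i/3}y,z),\qquad \tau(y,z)=(m^{-1/3}/y,\ \sqrt m/z)$$
generate a group $G\cong\mathbb Z_2\times S_3$. The quotients $M/\varphi_2$ and $M/\varphi_3$ are spheres. The group $G$ permutes the four fixed points $P_i$ of $\varphi_3$ transitively. They are the simple zeros of the $G$-invariant differential
$$Q=\frac{dz^2}{(z^2-1)(z^2-m)}.$$

All bundles and connections are holomorphic. We study rank two bundles with trivial determinant, trace-free Higgs fields, and connections that are trivial on the determinant. Such a connection is the same as a flat $\mathrm{SL}(2,\mathbb C)$-connection with prescribed $(0,1)$-part. A bundle, possibly with a connection or Higgs field, is **symmetric** ("Lawson symmetric" in [He]) if $G$ fixes its isomorphism class.

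We use four elementary facts.

**(F1)** *A $\varphi_3$-invariant holomorphic quadratic differential is a multiple of $Q$.* Its ratio with $Q$ has at most simple poles at the $P_i$. Being $\varphi_3$-invariant, the ratio has no poles.

**(F2)** *In a representation of $G$, the element $\varphi_3$ acts trivially on every $G$-stable line.* Indeed, $\varphi_3$ is a commutator. Since $M/\varphi_3$ is a sphere, $H^0(K)$ and $H^1(\mathcal O)$ contain no $G$-stable line.

**(F3)** *If $F$ is a line bundle of degree zero, then $\varphi_2^*F\cong F^{-1}$, and $\varphi_3^*F\cong F$ implies $F^3\cong\mathcal O$.* Indeed, $F\otimes\varphi_2^*F$ and $F\otimes\varphi_3^*F\otimes(\varphi_3^2)^*F$ are pulled back from spheres. So symmetric line bundles of equal degree are isomorphic.

The map $\varphi_3$ fixes one of the 16 square roots of $K$, and by (F3) only one. Call it $S$. It is symmetric because $\langle\varphi_3\rangle$ is normal.

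### The covers

Let $Y$ be the elliptic curve $v^2=(z^2-1)(z^2-m)$. Let $X$ be the smooth curve with function field $\mathbb C(z,y,v)$. It carries a double cover $p:X\to M$, with involution $\iota:v\mapsto -v$, and a cyclic triple cover $q:X\to Y$. Both ramify exactly along the reduced divisor $R$ of the four points over the $P_i$.

Each $g\in G$ has a unique lift to $X$ fixing $dz/v$, and this lift commutes with $\iota$. The four-group $G/\langle\varphi_3\rangle$ acts faithfully on $Y$ and fixes $dz/v$. So it acts by the translations of order two. Integrating a constant multiple of $dz/v$ from a point of $R$ gives a coordinate $w$ and a lattice $\Lambda$ with
$$Y=\mathbb C/2\Lambda,\qquad f:X\to X/G=T=\mathbb C/\Lambda,\qquad f^*[0]=3R,\qquad \iota^*w=-w .$$
For $m=-1$ we take $\Lambda=\mathbb Z+i\mathbb Z$. We rescale $Q$ so that $p^*Q=dw^2$. In [He], $X,Y,T$ are called $\tilde M,\ \tilde M/\mathbb Z_3,\ T^2$.

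Near a point of $R$ we use a coordinate $t$ with
$$w=t^3,\qquad \iota^*t=-t .$$
Then $t^2$ is a coordinate on $M$, and $p^*K\subset K_X$ is generated by $t\,dt$. So $dw$, as a section of $p^*K$, has divisor $R$.

**(F4)** *For a line bundle $L$ on $Y$, every nowhere vanishing section of $q^*L$ comes from $Y$.* Such a section is unique up to scale, so it is an eigenvector of $\varphi_3$. Evaluating at a fixed point shows that the eigenvalue is $1$.

### The operator

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\Lambda$, and put $\eta(\lambda)=\zeta(w+\lambda)-\zeta(w)$. For $x\in\mathbb C$, let $E_x$ be the line bundle on $T$ whose sections satisfy
$$u(w+\lambda)=e^{-x\eta(\lambda)}u(w),\qquad\lambda\in\Lambda .$$
The section $\sigma(w-x)/\sigma(w)$ shows that $E_x\cong\mathcal O([x]-[0])$. Let $L_x$ be its pullback to $Y$. By Abel's theorem, $x\mapsto L_x$ identifies $\mathbb C/\frac12\Lambda$ with $\mathrm{Jac}(Y)$. The connections on $L_x$ are $d+\alpha\,dw$ with $\alpha\in\mathbb C$.

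For $x\notin\frac12\Lambda$, the function
$$b_x(w)=\frac{\sigma(w-2x)}{\sigma(w)\,\sigma(-2x)}$$
is a meromorphic section of $E_{2x}$. Its only pole is simple, at $0$, with residue $1$. Also $b_x(-w)=-b_{-x}(w)$.

Put
$$\mathcal L_x=p^*S\otimes f^*E_x,\qquad V_x=p_*\mathcal L_x .$$
Thus a section of $V_x$ over $U$ is a section $u$ of $\mathcal L_x$ over $p^{-1}(U)$, and $\iota^*u$ is a section of $\mathcal L_{-x}$.

Since $f\circ g=f$, an isomorphism $g^*S\cong S$ lifts $g\in G$ to $V_x$. These **standard lifts** are defined up to scalars and commute with $\iota^*$. A connection or Higgs field on $V_x$ is **invariant** if they preserve it.

Let $d^S$ be the connection on $p^*S$ over $X\setminus R$ for which the local sections $\sqrt{dw}$ are parallel. Define
$$\nabla^{\alpha,x}u=d^Su+\Big(\alpha\,u+\tfrac16\,b_x\,\iota^*u\Big)dw. \tag{1}$$

**Theorem A.** *Let $x\notin\frac12\Lambda$, so that $L=L_x$ is an arbitrary nontrivial point of $\mathrm{Jac}(Y)$.*

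1. *The bundle $V_x$ is symmetric and semistable, with trivial determinant. It is Heller's $\Pi(L)$: the unique bundle with a Higgs field $\Psi$ such that $\Psi^2=Q$ and $p^*\Psi$ has the eigenline $p^*S^{-1}\otimes q^*L$.*
2. *The map $d+\alpha\,dw\mapsto\nabla^{\alpha,x}$ is a bijection from the connections on $L$ to the invariant connections on $V_x$. On the sum of the two eigenlines, twisted by $(p^*S,d^S)$, the connection $p^*\nabla^{\alpha,x}$ is*
$$d+\begin{pmatrix}\alpha& b_x/6\\ b_{-x}/6&-\alpha\end{pmatrix}dw. \tag{2}$$
3. *If $L^2$ is nontrivial, then $V_x$ is stable and every symmetric connection on it is invariant. For the three other $L$, the bundle $V_x$ splits, and every symmetric connection on it is conjugate under $\mathrm{Aut}\,V_x$ to an invariant one.*
4. *For $x'\notin\frac12\Lambda$, we have $V_x\cong V_{x'}$ if and only if $L_{x'}\cong L_x^{\pm1}$. We have $\nabla^{\alpha,x}\cong\nabla^{\alpha',x'}$ if and only if the two flat line bundles on $Y$ are isomorphic or dual.*

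Parts 1–3 contain [He, Theorem 1]. For the three split bundles, the bijection in that theorem has to be read with fixed lifts of the symmetries, as in part 2. On gauge classes it is generically two-to-one there, by part 4.

**Comparison with Heller's formula.** For $\Lambda=\mathbb Z+i\mathbb Z$ we have $\eta(\lambda)=\pi\bar\lambda$, and Heller's theta function is $\theta(w)=e^{\pi iw-\pi w^2/2}\sigma(w)$. Put $\alpha=\pi a$, and multiply the two components in (2) by $e^{\pm\pi x\bar w}$ to make them periodic. The diagonal entries become $\pm\pi(a\,dw-x\,d\bar w)$. The off-diagonal entries become
$$\frac{\theta'(0)}{6\,\theta(\mp2x)}\ \frac{\theta(w\mp2x)}{\theta(w)}\ e^{\mp4\pi ix\,\mathrm{Im}\,w}\,dw .$$
A constant diagonal gauge makes the two constant factors equal. The result is the connection form of [He, §4.2].

## 3. The bijection: parts 1 and 2

**Step 1: the bundle.** Let $\mathcal L$ be any line bundle on $X$, trivialized near a point of $R$. Then $p_*\mathcal L$ has the local frame $1,t$. The map $u\mapsto(u,\iota^*u)$ sends this frame to $(1,1),(t,-t)$. So it identifies $p^*p_*\mathcal L$ with the pairs in $\mathcal L\oplus\iota^*\mathcal L$ that agree along $R$.

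The Higgs field $\Psi u=u\,dw$ becomes $\mathrm{diag}(dw,-dw)$. Hence $\Psi^2=Q$, and the eigenlines are $\mathcal L(-R)$ and $\iota^*\mathcal L(-R)$.

Conversely, a Higgs field on $V$ with $\Psi^2=Q$ makes $V$ a torsion-free rank one module over $p_*\mathcal O_X=\mathcal O\oplus K^{-1}dw$. So $(V,\Psi)$ arises in this way from a line bundle $\mathcal L$.

Since $\mathcal O(R)=p^*S^2$, we have $\mathcal L_x(-R)=p^*S^{-1}\otimes q^*L$. This gives the characterization in part 1. The standard lifts show that $(V_x,\Psi)$ is symmetric. The $\iota$-invariant pairing
$$u\wedge\tilde u\mapsto\frac{u\,\iota^*\tilde u-\tilde u\,\iota^*u}{dw}\tag{3}$$
trivializes $\det V_x$, since it takes $1\wedge t$ to a unit.

Suppose $F\subset V_x$ is a line subbundle of positive degree. It is unique, hence symmetric. Adjunction gives a nonzero map $p^*F\to\mathcal L_x$. As $\deg\mathcal L_x=2$, this map is an isomorphism and $\deg F=1$. Then $F\cong S$ by (F3), so $q^*L$ is trivial, contradicting (F4). This proves part 1.

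**Step 2: existence.** The operator $\iota^*$ is linear over functions on $M$. So (1) is a connection on $V_x$ away from the $P_i$.

Near a point of $R$, trivialize $p^*S$ by $\sqrt{d(t^2)}$. In this frame $\sqrt{dw}$ is a multiple of $t^{1/2}$, so $d^S=d-\frac{dt}{2t}$. Moreover $dw=3t^2dt$ and $\frac16b_x\,dw=\frac{dt}{2t}+O(t^2)\,dt$. Therefore
$$\nabla^{\alpha,x}u=\Big(u'(t)-\frac{u(t)-u(-t)}{2t}\Big)dt+O(t^2)\,dt .$$
The bracket vanishes for $u=1$ and for $u=t$. The remainder lies in $\mathcal L_x\otimes p^*K$. Hence $\nabla^{\alpha,x}$ is holomorphic at the $P_i$.

It is invariant because every term of (1) is. Applying $\iota^*$ to (1) gives the second row of (2). The inclusions of the eigenlines into $\mathcal L_{\pm x}$ are multiplication by the parallel section $dw$ of $p^*S^2$, so they do not change this matrix. The matrix is trace-free, so (3) is parallel.

**Step 3: uniqueness.** Two invariant connections differ by an invariant Higgs field $\Phi$. Away from the $P_i$, a fibre of $V_x$ is the sum of two fibres of $\mathcal L_x$. So
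$$\Phi u=(Au+B\,\iota^*u)\,dw$$
for a unique holomorphic function $A$ and a unique holomorphic section $B$ of $f^*E_{2x}$ on $X\setminus R$. By invariance, $A$ and $B$ descend to $T\setminus\{0\}$.

Take $u=1$ and $u=t$, and divide by $t\,dt$. We find that $t(A+B)$ and $t^2(A-B)$ are holomorphic. Thus $A$ and $B$ have poles of order at most two in $t$. They are functions of $w=t^3$, so they have no poles.

Hence $A$ is constant. Also $B=0$, because $E_{2x}$ is nontrivial of degree zero. So the invariant Higgs fields are the multiples of $\Psi$. Since $\nabla^{\alpha,x}=\nabla^{0,x}+\alpha\Psi$, part 2 follows. ∎

## 4. Gauge classes: parts 3 and 4

Only the strictly semistable bundles need work.

**Lemma 1.** *Let $V$ be symmetric and semistable, but not stable. Then $V=F\oplus F^{-1}$ with $\varphi_3^*F\cong F$ and $F^3\cong\mathcal O$. There is a Higgs field*
$$\Psi_F=\begin{pmatrix}0&\omega_1\\ \omega_2&0\end{pmatrix},\qquad\omega_1\omega_2=Q,$$
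*such that every symmetric Higgs field $\Phi$ on $V$ is conjugate to a multiple of $\Psi_F$.*

*Proof.* Write $0\to F\to V\to F^{-1}\to0$ with $\deg F=0$. Suppose this does not split. Then $F$ is the only line subbundle of degree zero, so it is symmetric and hence trivial. The extension class then spans a $G$-stable line in $H^1(\mathcal O)$, contradicting (F2).

So $V=F\oplus F^{-1}$, and $G$ permutes the classes of the two summands. The element $\varphi_3$ has odd order, so it fixes them. By (F3), $F^3\cong\mathcal O$.

*Suppose $F$ is nontrivial.* Then $F\not\cong F^{-1}$. Every isomorphism $g^*V\to V$ is therefore diagonal or antidiagonal, and it is antidiagonal for $g=\varphi_2$. The diagonal entry of $\Phi$ is $G$-invariant up to sign, so it vanishes by (F2).

By Riemann–Roch, the spaces $H^0(KF^{\pm2})$ are lines, spanned by $\omega_1$ and $\omega_2$. The line $\mathbb C\,\omega_1\omega_2$ is $G$-stable, so by (F2) and (F1) we may assume $\omega_1\omega_2=Q$. Since $\varphi_2$ exchanges the off-diagonal entries of $\Phi$, both vanish or neither does. A diagonal conjugation makes $\Phi$ a multiple of $\Psi_F$.

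*Suppose $F$ is trivial.* Take the basis
$$\omega_1=\frac{y\,dz}{z^2-1},\qquad\omega_2=\frac{dz}{y(z^2-m)}$$
of $H^0(K)$, rescaled so that $\omega_1\omega_2=Q$. Write $\Phi=\Phi_1\omega_1+\Phi_2\omega_2$ with constant matrices $\Phi_j$. By (F1), $\det\Phi\in\mathbb C\,\omega_1\omega_2$, so both $\Phi_j$ are nilpotent.

If $\Phi\ne0$, the $\Phi_j$ are linearly independent, since otherwise the entries of $\Phi$ would span a $G$-stable line in $H^0(K)$. So their kernels are distinct. In a suitably scaled basis of kernel vectors, $\Phi$ is a multiple of $\Psi_F$. ∎

In particular, S-equivalence and isomorphism agree for symmetric semistable bundles.

**Symmetric connections.** If $V_x$ is stable, its automorphisms are scalars. Every lift of $g$ is then standard, so symmetric connections and Higgs fields are invariant.

Otherwise $V_x=F\oplus F^{-1}$. Let $\nabla^F$ be the connection induced by the trivial connection on $F^3\cong\mathcal O$. Isomorphisms between bundles of this form have constant entries, so they all preserve these connections. In particular $\nabla^F$ is invariant.

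If $\nabla$ is symmetric, then $\nabla-\nabla^F$ is a symmetric Higgs field. So is $\Psi\neq0$. By Lemma 1, $\nabla$ is conjugate to $\nabla^F+\kappa\Psi$ for some $\kappa\in\mathbb C$, and this connection is invariant.

**Isomorphisms.** The map $\iota^*:V_x\to V_{-x}$ carries $\Psi$ to $-\Psi$ and $\nabla^{\alpha,x}$ to $\nabla^{-\alpha,-x}$.

An isomorphism $h:V_x\to V_{x'}$ that commutes with $\Psi$ is the same as an isomorphism $\mathcal L_x\to\mathcal L_{x'}$. By (F4), this is the same as an isomorphism $k:L_x\to L_{x'}$. Since $k$ is unique up to scale, $h$ commutes with the standard lifts up to scalars. So $h$ carries $\nabla^{\alpha,x}$ to some $\nabla^{\alpha',x'}$. Comparing the terms of (1) without $\iota^*$ shows that $k$ carries $d+\alpha\,dw$ to $d+\alpha'dw$.

To prove part 4, it remains to show that an isomorphism of bundles, or of connections, can be chosen to carry $\Psi$ to a multiple of $\Psi$. The multiple is then $\pm1$, since $\Psi^2=Q$.

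- For stable bundles, every isomorphism does so, by Step 3.
- For split bundles, Lemma 1 provides one that does.
- An isomorphism from $\nabla^F+\kappa\Psi$ to $\nabla^{F'}+\kappa'\Psi$ carries $\kappa\Psi$ to $\kappa'\Psi$. This suffices if $\kappa\ne0$. If $\kappa=0$, then $\kappa'=0$, and every isomorphism of the bundles preserves the connections.

Finally, the above shows that $L\cong L^{-1}$ exactly when some automorphism of $V_x$ carries $\Psi$ to $-\Psi$. A stable bundle has no such automorphism. A split one has $\mathrm{diag}(1,-1)$, by Lemma 1. This completes part 3 and the proof of Theorem A. ∎

## 5. The remaining connections

Define two nonsplit extensions
$$0\to S^{-1}\to V^+\to S\to0,\qquad 0\to S\to V^-\to S^{-1}\to0 .$$
For $V^+$ we require the class in $H^1(K^{-1})=H^0(K^2)^*$ to be $\varphi_3$-invariant. Both bundles are unique, by (F1) and because $h^1(K)=1$. The bundle $V^+$ is called $\bar\partial^0$ in [He].

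**Theorem B.**

1. *Every symmetric semistable bundle is $V^+$ or some $V_x$ with $x\notin\frac12\Lambda$. Every other bundle with a symmetric connection is $V^-$.*
2. *Put $\alpha=\pm\frac1{12x}+cx$. After a change of frame, $\nabla^{\alpha,x}$ extends to a family $\nabla^\pm_{s,c}$ that is holomorphic in $s=x^2$ near $0$ and in $c\in\mathbb C$. The connections $\nabla^\pm_{0,c}$ represent each isomorphism class of symmetric connections on $V^\pm$ exactly once.*
3. *Near these classes, $(s,c)$ are holomorphic coordinates on the moduli space of symmetric connections.*
4. *For $m=-1$, the uniformization connection is $\nabla^-_{0,0}$.*

By part 3, every holomorphic family through an exceptional connection is given by holomorphic functions $s$ and $c$. If $s$ has a double zero, then $x=\sqrt s$ is a parameter and $\alpha=\pm\frac1{12x}+c(x)x$. Part 2 gives the converse. Together with part 4, these are Theorems 3 and 4 of [He], whose parameter is $-\pi x$.

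### Proof of part 1

Call a lift of $\varphi_3$ to $V$ *special* if it has order three and fixes a trivialization of $\det V$.

**Claim.** *If $V$ is semistable and a special lift preserves a Higgs field $\Psi$ with $\Psi^2=Q$, then $V\cong V_x$ for some $x\notin\frac12\Lambda$.*

By Step 1, $V=p_*\mathcal L$ with $\deg\mathcal L=2$, and the lift acts on $\mathcal L$. At a point of $R$ we have $\varphi_3^*t=\xi t$ with $\xi^3=1$. Choose a local generator $u$ of $\mathcal L$ that is an eigenvector, with eigenvalue $\chi$. Then $u\wedge tu$ has eigenvalue $\chi^2\xi=1$. Since $\chi^3=1$, we get $\chi=\xi$.

Lift $\varphi_3$ to $S$ with order three, compatibly with its action on $K$. Then $\sqrt{d(t^2)}$ also has eigenvalue $\xi$. So $\varphi_3$ acts trivially on the fibres of $\mathcal L\otimes p^*S^{-1}$ along $R$, and this bundle descends to some $L_x$ on $Y$. It is nontrivial because $p_*p^*S=S\oplus S^{-1}$ is not semistable. This proves the claim.

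*Let $V$ be strictly semistable*, as in Lemma 1. Lift $\varphi_3$ to $F$ with order three. Multiply the lift by a cube root of unity so that it fixes $\omega_1$. It then fixes $\omega_2=Q/\omega_1$, and the claim applies.

*Let $V$ be stable.* Rescaling any lift of $\varphi_3$ gives a special lift, which is unique. By symmetry, its trace on the fibre at $P_i$ does not depend on $i$. If it acted trivially on these fibres, $V$ would descend to the sphere $M/\varphi_3$ and so would split. Hence its eigenvalues on each fibre $\mathrm{End}_0V_{P_i}$ are the three cube roots of unity.

The $\varphi_3$-invariant sections of $\mathrm{End}_0V$ form a rank three bundle $W$ on the sphere. Its pullback has colength $0+1+2$ in $\mathrm{End}_0V$ at each $P_i$, so $\deg W=-4$. Stability gives $h^0(W)=0$, so $h^1(W)=1$ by Riemann–Roch. By Serre duality on $M$,
$$\text{the }\varphi_3\text{-invariant Higgs fields on }V\text{ form a line }\mathbb C\Psi. \tag{4}$$
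This line is $G$-stable. If $\Psi^2\ne0$, then (F1) and the claim apply.

If $\Psi^2=0$, let $F=\ker\Psi$. All lifts preserve $F$, and $\Psi$ gives a nonzero map $F^{-1}\to FK$. With stability this forces $\deg F=-1$, so $F\cong S^{-1}$. The extension class spans a $G$-stable line, and (F2) gives $V\cong V^+$.

*Let $V$ carry a symmetric connection and a line subbundle $F$ of positive degree.* Then $F$ is unique, hence symmetric. It cannot be parallel, so its second fundamental form $F\to F^{-1}K$ is nonzero. Thus $\deg F=1$, $F\cong S$, and this form is an isomorphism. The extension does not split, since a direct summand would inherit a connection and have degree zero. So $V\cong V^-$.

### Proof of part 2

Cover $M$ by small discs $U_j$. Choose branches $w_j:p^{-1}(U_j)\to\mathbb C$ of $w$ with $\iota^*w_j=-w_j$. Each branch trivializes $f^*E_x$. Splitting a section $u=u_0+u_1$ into its even and odd parts then identifies $V_x|_{U_j}$ with $S\oplus S^{-1}dw$.

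Write $b_x/6=\beta_0+\beta_1$, with $\beta_0$ even and $\beta_1$ odd in $w$. The transition maps and the connection are
$$\begin{pmatrix}\cosh x\eta&-\sinh x\eta\\-\sinh x\eta&\cosh x\eta\end{pmatrix},\qquad
d^S+\begin{pmatrix}\beta_1&\alpha-\beta_0\\ \alpha+\beta_0&-\beta_1\end{pmatrix}dw, \tag{5}$$
where $\eta=\eta(w_k-w_j)$. The standard lifts are given by the lifts to $S$ and matrices of the first kind.

In both matrices the diagonal entries are even in $x$ and the others are odd. The functions $\beta_0$ and $\beta_1-\frac1{6w}$ have no pole at $w=0$. Taylor's formula and $\sigma(x)=x+O(x^5)$ give
$$\beta_0=-\frac1{12x}-\frac x6(\zeta^2-\wp)+O(x^3),\qquad\beta_1=\frac\zeta6+O(x^2).$$

Put $\alpha=\pm\frac1{12x}+cx$ and substitute $u_1=x^{\pm1}\tilde u_1$. This multiplies the upper right entries by $x^{\pm1}$ and the lower left entries by $x^{\mp1}$. All entries of (5) become holomorphic in $(x^2,c)$, and so do the lifts. Step 2 still gives regularity at the $P_i$. We have obtained a holomorphic family of symmetric connections.

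At $x=0$, the transition and connection matrices are
$$(+)\qquad\begin{pmatrix}1&0\\-\eta&1\end{pmatrix},\qquad\frac16\begin{pmatrix}\zeta&1\\6c-\zeta^2+\wp&-\zeta\end{pmatrix};$$
$$(-)\qquad\begin{pmatrix}1&-\eta\\0&1\end{pmatrix},\qquad\frac16\begin{pmatrix}\zeta&6c+\zeta^2-\wp\\-1&-\zeta\end{pmatrix}.$$

*Case $(+)$.* The bundle has the subbundle $S^{-1}$ with quotient $S$. A line subbundle of positive degree would split this extension, which is impossible for a bundle with a connection. So the bundle is semistable.

The derivative of the connection in $c$ is a nonzero nilpotent symmetric Higgs field. By Lemma 1 the bundle is therefore stable, and by Step 3 it is not a $V_x$. So it is $V^+$. By stability, all symmetric connections on it are preserved by the same lifts. By (4), they are exactly the $\nabla^+_{0,c}$. These are pairwise nonisomorphic because all automorphisms are scalars.

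*Case $(-)$.* The bundle contains $S$, so it is $V^-$. We use the classical description of connections on this bundle [Gu]. Projection to $V^-/S=S^{-1}$ identifies parallel sections with the solutions of a second order operator $S^{-1}\to S^3$, locally of the form $\partial^2+U$. This operator is a complete isomorphism invariant of the connection, and any two such operators differ by a holomorphic quadratic differential.

Symmetric connections give $G$-invariant operators, and by (F1) these differ by multiples of $Q$. Eliminating $u_0$ from the system $(-)$, in the frame $\sqrt{dw}$, gives the Lamé equation
$$\tilde u_1''+\Big(\frac5{36}\wp+\frac c6\Big)\tilde u_1=0. \tag{6}$$
As $c$ varies, each multiple of $Q=dw^2$ occurs exactly once.

### Proof of parts 3 and 4

For small $s$, the connections $\nabla^\pm_{s,c}$ are irreducible, because neither a stable bundle nor $V^-$ has a line subbundle of degree zero. The classes of irreducible flat connections form a complex manifold [Go], on which $G$ acts holomorphically. The fixed set $Z$ of this finite group is a complex submanifold.

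By Theorem A and parts 1 and 2, $Z$ is covered by three holomorphic two-parameter families, so $\dim Z\le2$. By the same results, the holomorphic map $(s,c)\mapsto[\nabla^\pm_{s,c}]\in Z$ is injective for small $s$. It is therefore biholomorphic onto an open set. This proves part 3.

For $m=-1$, the automorphism $(y,z)\mapsto(1/y,iz)$ normalizes $\langle\varphi_3\rangle$, so it preserves $S$. It also preserves the hyperbolic metric, and hence the uniformization connection on $V^-$. It sends $Q$ to $-Q$, so it acts by $w\mapsto\pm iw$ modulo $\Lambda$. Since $\wp(iw)=-\wp(w)$, it replaces $c$ by $-c$ in (6). Hence the uniformization connection has $c=0$. ∎

## References

- [BDH] I. Biswas, S. Dumitrescu, S. Heller, *Irreducible flat SL(2,ℝ)-connections on the trivial holomorphic bundle*, J. Math. Pures Appl. 149 (2021); arXiv:2003.06997.
- [BFV] V. M. Buchstaber, G. Felder, A. P. Veselov, *Elliptic Dunkl operators, root systems, and functional equations*, Duke Math. J. 76 (1994); arXiv:hep-th/9403178.
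- [DJO] C. F. Dunkl, M. F. E. de Jeu, E. M. Opdam, *Singular polynomials for finite reflection groups*, Trans. Amer. Math. Soc. 346 (1994).
- [EM] P. Etingof, X. Ma, *On elliptic Dunkl operators*, Michigan Math. J. 57 (2008); arXiv:0706.2152.
- [Go] W. M. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).
- [Gu] R. C. Gunning, *Special coordinate coverings of Riemann surfaces*, Math. Ann. 170 (1967).
- [He] S. Heller, *A spectral curve approach to Lawson symmetric CMC surfaces of genus 2*, Math. Ann. 360 (2014); arXiv:1209.3200.
- [He0] S. Heller, *Lawson's genus two minimal surface and meromorphic connections*, arXiv:1009.5487.
- [HH] L. Heller, S. Heller, *Abelianization of Fuchsian systems on a 4-punctured sphere and applications*, J. Symplectic Geom. 14 (2016); arXiv:1404.7707.
- [Hi] N. J. Hitchin, *Stable bundles and integrable systems*, Duke Math. J. 54 (1987).
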